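\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[FPP on groups of exponential growth]{Bi-infinite geodesics in first passage percolation on groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini and Tessera proved that first passage percolation on a graph of bounded degree has a bi-infinite geodesic if the graph contains a Morse geodesic and the edge lengths are positive and integrable. We show that for homogeneous graphs, volume growth can replace negative curvature. On every Cayley graph of exponential growth, and more generally on every unimodular transitive graph of exponential growth, there is almost surely a bi-infinite geodesic. The law of the lengths is arbitrary, except that its mass at $0$ must differ from $p_c$. For graphs that are not transitive, we show that integrability is exactly the right moment condition in the theorem of Benjamini and Tessera, and that it can be dropped when the graph is hyperbolic.
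\end{abstract}

\maketitle

\section{Introduction}

Let $X=(V,E)$ be an infinite connected graph of bounded degree, with graph distance $d$, and let $\nu$ be a probability measure on $[0,\infty)$. In first passage percolation (FPP), the edges receive independent lengths $\omega(e)$ of law $\nu$. We write $P$ for the product measure. A path $\gamma$ has $|\gamma|$ edges and $\omega$-length $|\gamma|_\omega=\sum_{e\in\gamma}\omega(e)$, and $d_\omega(x,y)$ is the infimum of the $\omega$-lengths of the paths from $x$ to $y$. The vertices of $\gamma$ are denoted by $\gamma(i)$ and its subpaths by $\gamma([i,j])$. A path is \emph{simple} if its vertices are distinct. An \emph{$\omega$-geodesic} is a simple path realizing $d_\omega$ between its endpoints. The weighted graph $X_\omega$ has a \emph{bi-infinite geodesic} if there is a path indexed by $\Z$ all of whose finite subpaths are $\omega$-geodesics. See \cite{ADH,Ke} for background.

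The existence of such a path in $\Z^2$ is an old question of Furstenberg \cite{Ke}. A recent preprint \cite{OAI} gives a negative answer for atomless laws satisfying a mild moment condition. In the other direction, Benjamini and Tessera \cite{BT} proved that $X_\omega$ a.s.\ has a bi-infinite geodesic if $X$ contains a Morse quasi-geodesic, $\nu(\{0\})=0$, and $\nu$ has an exponential moment. The journal version of their paper only asks for a finite mean. Jana and Qing \cite{JQ} extended this to sublinearly Morse quasi-geodesics, again for positive lengths of finite mean. For hyperbolic groups and light tails, Basu and Mj \cite{BM,BM2} gave a much finer description of the infinite geodesics. In all these results, the random geodesic is held in place by a deterministic line which is expensive to bypass.

There is a second mechanism, which has nothing to do with curvature. Consider the product of a $3$-regular tree with $\Z$. Every line $\ell$ of the tree spans a flat $\ell\times\Z$, in which one expects no bi-infinite geodesic if $\ell$ is fixed in advance. But there are exponentially many choices for $\ell$, and for some of them the edges of $\ell\times\{0\}$ are on average slightly shorter than usual. Such a line should attract geodesics, as a defect line does in \cite{BSS}. We show that exponential growth alone is enough to produce a defect of this kind.

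\begin{defn}
A vertex-transitive graph has \emph{exponential growth} if its balls satisfy $\lim_r|B(o,r)|^{1/r}>1$. It is \emph{unimodular} if the mass transport principle $\sum_yf(o,y)=\sum_yf(y,o)$ holds for every $f:V\times V\to[0,\infty]$ invariant under automorphisms.
\end{defn}

All Cayley graphs are unimodular \cite[Chapter 8]{LP}. Let $p_c>0$ be the critical probability of Bernoulli bond percolation on $X$.

\begin{thm}\label{thm:Main}
Let $X$ be a unimodular vertex-transitive graph of exponential growth, and let $\nu$ be any probability measure on $[0,\infty)$ with $\nu(\{0\})\neq p_c$. Then $X_\omega$ almost surely has a bi-infinite geodesic.
\end{thm}

There is no moment assumption, and atoms are allowed. By \cite{OAI}, the growth assumption cannot simply be omitted. Using the theorems of Milnor, Wolf and Tits on growth, we obtain the following.

\begin{cor}
Let $G$ be a finitely generated group which is either non-amenable, or solvable and not virtually nilpotent, or linear and not virtually nilpotent. Then FPP with positive lengths on any Cayley graph of $G$ almost surely has a bi-infinite geodesic.
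\end{cor}

This includes the non-elementary hyperbolic and relatively hyperbolic groups and the mapping class groups discussed in \cite{BT}. It also includes $F_2\times\Z$, $F_2\times F_2$, lamplighter groups and $BS(1,2)$, which have no Morse geodesic.

We next return to graphs without symmetry. A bi-infinite geodesic $\gamma_0$ of $(X,d)$ is \emph{Morse} if for all $C,K$, the $(C,K)$-quasi-geodesics with endpoints on $\gamma_0$ stay in a bounded neighborhood of $\gamma_0$. A graph with a Morse quasi-geodesic also has a Morse geodesic \cite{BT}. We say that $X$ is \emph{generated by short cycles} if, for some $\ell$, every cycle is a sum mod $2$ of cycles of length at most $\ell$. This holds for Cayley graphs of finitely presented groups. It also holds for hyperbolic graphs, in which moreover every bi-infinite geodesic is Morse \cite{Gr}.

\begin{thm}\label{thm:Morse}
Let $X$ have degrees at most $q$, be generated by short cycles, and contain a Morse geodesic $\gamma_0$. Assume only that $\nu(\{0\})<1/(q-1)$. Then almost surely some finite set meets every $\omega$-geodesic from $\gamma_0(-m)$ to $\gamma_0(n)$, for all $m,n\geq0$, and $X_\omega$ has a bi-infinite geodesic.
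\end{thm}

For general graphs, on the contrary, the moment condition of \cite{BT,JQ} cannot be weakened at all.

\begin{thm}\label{thm:Sharp}
For every $\nu$ of infinite mean, there is a graph $X$ with degrees at most $3$ which contains a Morse geodesic, and such that $X_\omega$ almost surely has no bi-infinite geodesic.
\end{thm}

The proof of Theorem \ref{thm:Main} runs as follows. We weight the optimal paths of a given combinatorial length by a critical exponential of their passage time, and look at the environment from a typical point of a typical path. In the limit this gives a random environment containing a stationary bi-infinite path. The environment is no longer i.i.d., but it is close to i.i.d.\ on the exponential scale. It also leaves exponentially many possibilities for the path, and an independent environment is very unlikely to beat the path by a linear amount. A coupling transports this picture to the i.i.d.\ environment. Among the many possible paths we then find one which is faster by a linear amount, and this one traps the geodesics.

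Several ingredients are classical. We use Kesten's lower bound for the length of simple paths \cite{Ke}, the tree-graph bound of Aizenman and Newman \cite{AN}, and Marton's sequential coupling \cite{Ma}. The second moment argument is the method of exponential intersection tails, as in \cite{BPP}. Shortening a path by local modifications goes back to van den Berg and Kesten \cite{BK2}. The proof of Theorem \ref{thm:Morse} combines the strategy of \cite{BT} with a cycle space argument of Tim\'ar \cite{Ti}.

\section{Preliminary lemmas}

Until the end of Section \ref{sec:proof}, $X$ is as in Theorem \ref{thm:Main}, $q$ is its degree and $o$ is a fixed vertex. ``Invariant'' means invariant under the automorphisms of $X$. We first dispose of the easy case.

\begin{lem}\label{lem:super}
If $\nu(\{0\})>p_c$, there is a.s.\ a bi-infinite simple path of edges of length $0$.
\end{lem}
\begin{proof}
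Let $Y$ be the subgraph of edges of length $0$. Delete its edges independently with a probability so small that the resulting percolation is still supercritical. Suppose that $Y$ has no bi-infinite simple path, and let $x$ lie in an infinite component of $Y$. This component does not contain two disjoint rays. By Menger's theorem, for every $r$ a single vertex meets all rays of $Y$ starting in the $Y$-ball of radius $r$ around $x$. This vertex is at $Y$-distance at least $r$ from $x$. So infinitely many vertices lie on all rays of $Y$ from $x$, and a.s.\ the deletion isolates one of them. Hence no infinite cluster survives, an event of probability $0$.
\end{proof}

From now on we assume that $\nu(\{0\})<p_c$. Then the cluster of $o$ for the edges of length $0$ has finite expected size \cite{AB,DT}.

Besides Harris's inequality, we use the van den Berg--Kesten--Reimer (BKR) inequality \cite{BK,Re}, in the following form \cite{AGH}. Let $A_1,\dots,A_m$ be Borel events depending on finitely many independent real variables. The probability that $A_1,\dots,A_m$ are forced by the values of pairwise disjoint sets of variables is at most $\prod P(A_i)$. Integrating over level sets gives a version for functions $f_i\geq0$: the expectation of the largest product $\prod c_i$, such that the inequalities $f_i\geq c_i\geq 0$ are forced by disjoint sets of variables, is at most $\prod\E f_i$.

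Let $a$ be the minimum of the support of $\nu$. For $M>a$, let $\nu_M$ be $\nu$ conditioned on $[a,M]$, and let $\xi$ be an i.i.d.\ environment of law $\nu_M$. Let $\cP_k(x,y)$ be the set of simple paths with $k$ edges from $x$ to $y$. With the convention $\max\emptyset=0$, put
\[
b_k(s)=\sum_y\E\max_{\sigma\in\cP_k(o,y)}e^{-s|\sigma|_\xi},\qquad G_s(x,y)=\E e^{-sd_\xi(x,y)},\qquad \chi(s)=\sum_yG_s(o,y).
\]

\begin{lem}\label{lem:h}
There are positive constants $M_0,h_0,s_0,\lambda,C_0$ such that for every $M\geq M_0$:
\begin{enumerate}
\item $b_k(s_0)\leq C_0e^{-\lambda k}$ for all $k$;
\item there is $h\in[h_0,s_0]$ such that $1\leq b_k(h)\leq e^{o(k)}$, and $\chi(s)<\infty$ for all $s>h$.
\end{enumerate}
Moreover, a.s.\ any two vertices are joined by a $\xi$-geodesic and by an $\omega$-geodesic.
\end{lem}
\begin{proof}
The BKR inequality gives $b_{k+l}\leq b_kb_l$. So $\phi(s)=\lim_k\frac1k\log b_k(s)=\inf_k\frac1k\log b_k(s)$ exists. It is non-increasing and $M$-Lipschitz.

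Choose $M_0$ with $\nu_{M_0}(\{0\})<p_c$, and first take $M=M_0$. Let $\mathcal K$ be the cluster of $o$ for the edges with $\xi(e)=0$. Then $\lim_{s\to\infty}b_k(s)\leq\E\big[|\mathcal K|;|\mathcal K|>k\big]$, which is less than $1$ for large $k$. Thus $b_k(s_0)<1$ for some $k$ and $s_0$, and (1) follows by submultiplicativity. By stochastic domination, (1) remains true for larger $M$, and for $\omega$ in place of $\xi$. By Markov's inequality and Borel--Cantelli, the least length of a simple path with $k$ edges from a given vertex tends a.s.\ to infinity, in both environments. So geodesics exist.

For every $M$, we have $b_k(s)\geq|\{y:d(o,y)=k\}|\,\big(\int e^{-st}d\nu(t)\big)^k$. By exponential growth, $\phi(h_0)>0$ for some $h_0>0$ independent of $M$. Let $h$ be the largest zero of $\phi$. Then (2) holds, since $\chi(s)\leq\sum_kb_k(s)$.
\end{proof}

We now fix the constants, in this order. Put
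\[
\alpha=\frac{\lambda}{4s_0},\qquad c=\frac{h_0\alpha}{4},\qquad\kappa=\frac{c}{\log q}.
\]
Choose $p\in(0,1)$ with $-\log(1-p)\leq c/8$. Then choose $M\geq M_0$ with $\nu([a,M])\geq1-p/2$, so that
\begin{equation}\label{eq:split}
\nu-(1-p)\nu_M\geq\tfrac p2\,\nu .
\end{equation}
Let $h$ be given by Lemma \ref{lem:h} for this $M$, and set
\[
F_k(x,y)=\max_{\sigma\in\cP_k(x,y)}e^{-h|\sigma|_\xi},\qquad N_k(x)=\sum_yF_k(x,y).
\]

\begin{lem}\label{lem:moment}
We have $\E N_k(o)^4\leq e^{o(k)}$.
\end{lem}
\begin{proof}
For $s>h$ we have $N_k(o)\leq e^{(s-h)Mk}S$, where $S=\sum_ye^{-sd_\xi(o,y)}$. So it is enough to see that $\E S^4<\infty$. Given $y_1,\dots,y_4$, there is a tree formed by $\xi$-geodesics from $o$ to these points. Its total $\xi$-length is at most $\sum_id_\xi(o,y_i)$. It consists of seven edge-disjoint, possibly trivial, paths, arranged as one of the finitely many trivalent trees with leaves $o,y_1,\dots,y_4$. Apply the BKR inequality in finite subgraphs exhausting $X$, and sum over the leaves and branch points. This gives $\E S^4\leq C\chi(s)^7$.
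\end{proof}

The last two lemmas of this section are criteria for the conclusion of the theorem.

\begin{lem}\label{lem:compact}
Suppose there are $K$ and $\rho>0$ such that for every $R$, with probability at least $\rho$, some $\omega$-geodesic meets $B(o,K)$ and has both endpoints outside $B(o,R)$. Then $X_\omega$ a.s.\ has a bi-infinite geodesic.
\end{lem}
\begin{proof}
These events decrease with $R$, so they all hold with probability at least $\rho$. A diagonal extraction then gives a bi-infinite geodesic. The existence of a bi-infinite geodesic is an invariant event, and $P$ is ergodic.
\end{proof}

Let $\tau(x,y;t)=P(d_\omega(x,y)\leq t)$. This is a deterministic function. A path $w$ indexed by $[-n,n]$ with $w(0)=o$, not necessarily simple, is \emph{$(\eps,K)$-fast} for $\omega$ if $d(o,w(\pm n))\geq\eps n$ and
\[
\tau\big(w(i),w(j);|w([i,j])|_\omega\big)\leq e^{-\eps(j-i)}\qquad\text{for all } i\leq-K,\ j\geq K .
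\]

\begin{lem}\label{lem:fast}
Suppose there are $\eps,K,\rho>0$ such that for all large $n$, with probability at least $\rho$, there is an $(\eps,K)$-fast path indexed by $[-n,n]$. Then $X_\omega$ a.s.\ has a bi-infinite geodesic.
\end{lem}
\begin{proof}
Enlarge $K$ so that $\sum_{i\leq-K,\,j\geq K}e^{-\eps(j-i)}\leq1/2$. A \emph{detour} for $w$ is a path from some $w(i)$, $i\leq-K$, to some $w(j)$, $j\geq K$, which uses no edge of $w$ and has $\omega$-length at most $|w([i,j])|_\omega$.

Order the finitely many candidates for $w$. Being fast is a decreasing event which depends only on the edges of the path. Fix $w$, and fix lengths on its edges for which it is fast. In terms of the remaining lengths, the event that no earlier candidate is fast is increasing. The existence of a detour is decreasing and has probability at most $1/2$. By Harris's inequality, given that $w$ is the first fast path, it has a detour with probability at most $1/2$. So with probability at least $\rho/2$ there is a fast path $w$ with no detour.

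Consider then an $\omega$-geodesic from $w(-n)$ to $w(n)$, and suppose that it avoids $w([-K,K])$. Let $u$ be its last vertex on $w([-n,-K])$, and let $v$ be its first vertex from $u$ on which lies on $w([K,n])$. The part between $u$ and $v$ uses no edge of $w$ and has length $d_\omega(u,v)$, so it is a detour. This is a contradiction. Hence the geodesic meets $B(o,K)$, and Lemma \ref{lem:compact} applies.
\end{proof}

\section{A stationary path}

We define a probability $P_n$ on pairs $(\xi,\pi)$. First choose $(\xi,y)$ with density $F_n(o,y)/b_n(h)$ with respect to the product of the i.i.d.\ law and the counting measure. Then choose $\pi$ uniformly among the paths of $\cP_n(o,y)$ of least $\xi$-length. Since $b_n(h)\geq1$, every event $\mathcal E$ satisfies
\begin{equation}\label{eq:Pn}
P_n(\mathcal E)\leq\sum_y\E\max\big\{e^{-h|\pi|_\xi}:\ \pi\in\cP_n(o,y),\ (\xi,\pi)\in\mathcal E\big\}.
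\end{equation}
The \emph{frequency} of a property of the indices $j\in\{0,\dots,n\}$ is the $\limsup$, as $n\to\infty$, of the $P_n$-expected proportion of indices having this property.

A \emph{pattern} is an invariant Borel set $\cB$ of pairs $(\xi,\sigma)$, where $\sigma$ is a finite simple path. It comes with an equivariant choice of finite sets of edges $W(\sigma)\supset\sigma$, such that whether $(\xi,\sigma)\in\cB$ depends only on the restriction of $\xi$ to $W(\sigma)$. The pattern is \emph{rare} if for some $\delta>0$ and all large $k$,
\[
m_k:=\sum_y\E\max\big\{e^{-h|\sigma|_\xi}:\ \sigma\in\cP_k(o,y),\ (\xi,\sigma)\in\cB\big\}\leq e^{-\delta k}.
\]

\begin{lem}\label{lem:count}
Let $\cB$ be rare and let $\theta>0$. For $K$ large enough, the $P_n$-probability of the following event tends to $0$: $\pi$ has subpaths $\sigma_1,\dots,\sigma_l$ in $\cB$, each with at least $K$ edges and with at least $\theta n$ edges in total, such that the $W(\sigma_i)$ are disjoint and $W(\sigma_i)$ contains no edge of $\pi$ outside $\sigma_i$.
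\end{lem}
\begin{proof}
Let $\eta=\delta\theta/8$, and choose $C\geq1$ such that $b_k(h)\leq Ce^{\eta k}$ for all $k$. Fix the positions along $\pi$ of the $\sigma_i$, and let $k_i=|\sigma_i|$. At most $l+1$ gaps remain. For fixed endpoints of all these pieces, apply the BKR inequality to the sets $W(\sigma_i)$ and the edge sets of the gaps. Then sum over the endpoints, starting from the last. By \eqref{eq:Pn}, these positions contribute at most
\[
C^{l+1}e^{\eta n}\prod_ie^{-\delta k_i}\leq Ce^{\eta n-\delta\theta n/2}\prod_iCe^{-\delta k_i/2}.
\]
The sum of the last product over all choices of positions is at most $\big(1+C\sum_{k\geq K}e^{-\delta k/2}\big)^n$. For large $K$ this is at most $e^{\eta n}$.
\end{proof}

Call $\sigma$ \emph{degenerate} if $|\sigma|_\xi<2\alpha|\sigma|$, or if its endpoints are at distance less than $\kappa|\sigma|$. This is a rare pattern with $W(\sigma)=\sigma$. Indeed, $h\alpha\geq4c$, so
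\[
m_k\leq e^{2\alpha s_0k}b_k(s_0)+|B(o,\kappa k)|\,e^{-2h\alpha k}\leq C_0e^{-\lambda k/2}+qe^{-7ck}.
\]

\begin{lem}\label{lem:freq}
Let $\theta>0$.
\begin{enumerate}
\item Let $\cB$ be a rare pattern with $W(\sigma)=\sigma$. For $K$ large enough, the indices lying on a subpath in $\cB$ with at least $K$ edges have frequency at most $\theta$.
\item For $r\geq1$, let $U_r$ be an invariant Borel set of pairs $(\xi,z)$, $z\in V$, depending only on the edges of $B(z,r)$. Suppose that $P((\xi,o)\in U_r)\leq e^{-\delta r}$ for some $\delta>0$ and all large $r$. For $K$ large enough and every $K'$, the indices $j$ such that $(\xi,\pi(j))\in U_r$ for some $r\in[K,K']$ have frequency at most $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
By Vitali's lemma, a finite family of integer intervals has a disjoint subfamily covering at least a third of its union. So (1) follows from Lemma \ref{lem:count}.

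For (2), let $A=\lceil2/\kappa\rceil$. Let $\cB$ consist of the pairs $(\xi,\sigma)$ such that, for some $r$, we have $|\sigma|=2Ar$ and the midpoint $z$ of $\sigma$ satisfies $(\xi,z)\in U_r$. Let $W(\sigma)$ consist of the edges of $\sigma$ and of $B(z,r)$. By the mass transport principle, Cauchy--Schwarz and Lemma \ref{lem:moment},
\[
m_{2Ar}\leq\sum_z\E\big[1_{U_r}(\xi,z)F_{Ar}(z,o)N_{Ar}(z)\big]=\E\big[1_{U_r}(\xi,o)N_{Ar}(o)^2\big]\leq e^{-\delta r/2+o(r)}.
\]
So $\cB$ is rare.

Call $j$ regular if $d(\pi(i),\pi(j))\geq\kappa|i-j|$ whenever $|i-j|\geq K$. By (1) applied to degenerate paths, the other indices have frequency at most $\theta/2$ for large $K$. The indices within $AK'$ of $0$ or $n$ have frequency $0$. To each remaining index $j$ as in (2), attach an interval $[j-Ar,j+Ar]$, and extract a disjoint subfamily by Vitali's lemma. By regularity, $d(\pi(i),\pi(j))\geq2r$ whenever $|i-j|\geq Ar$. Likewise, the centers of two selected intervals with parameters $r,r'$ give vertices at distance at least $2(r+r')$. So the selected subpaths satisfy the disjointness conditions of Lemma \ref{lem:count}, and (2) follows.
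\end{proof}

The next lemma says that the path cannot be guessed from the environment.

\begin{lem}\label{lem:predict}
For every $\theta>0$ there is $K$ with the following property. Let $H_t(\xi,z)\subset V$ be any sets, measurable in $\xi$, with $|H_t(\xi,z)|\leq e^{ct}$. Call $j$ predictable if for some $t\in[K,n-j]$,
\[
\pi(j+t)\in H_t(\xi,\pi(j))\qquad\text{and}\qquad|\pi([j,j+t])|_\xi>\alpha t .
\]
Then the predictable indices have frequency at most $2\theta$.
\end{lem}
\begin{proof}
Let $\delta>0$ be small. Call $z$ crowded if $N_L(z)>e^{\delta L}$. For a given $z$ and large $L$, this has probability at most $b_L(h)e^{-\delta L}\leq e^{-\delta L/2}$. By Lemma \ref{lem:freq}(2) and Markov's inequality, we can fix $L\geq1/\delta$ such that for large $n$, with $P_n$-probability at least $1-\theta$, the path $\pi$ has at most $\delta n$ crowded vertices. Put $K=\lceil L/\delta\rceil$. It is enough to show that the probability of having at most $\delta n$ crowded vertices and at least $\theta n$ predictable indices tends to $0$.

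On this event, a greedy choice from left to right gives edge-disjoint subpaths $\pi([j,j+t])$ as in the statement, with at least $\theta n$ edges in total. We call them jumps. Cut each remaining stretch from left to right, as follows. If the current vertex is not crowded and at least $L$ edges of the stretch remain, take a block of $L$ edges. Otherwise take a single edge. For large $n$ there are at most $\delta n+L(n/K+1)\leq3\delta n$ single edges, and at most $5\delta n$ pieces in all. So the sequence of the types and sizes of the pieces takes at most $e^{\psi(\delta)n}$ values, where $\psi(\delta)\to0$ as $\delta\to0$.

Fix this sequence and fix $\xi$. Given the starting point of a piece, consider the sum over its possible endpoints of its largest weight $e^{-h|\cdot|_\xi}$. This sum is at most $e^{ct-h\alpha t}\leq e^{-3ct}$ for a jump with $t$ edges, at most $e^{\delta L}$ for a block, and at most $q$ for a single edge. By \eqref{eq:Pn}, our probability is at most
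\[
\exp\big((\psi(\delta)+\delta+3\delta\log q-3c\theta)\,n\big),
\]
which tends to $0$ if $\delta$ was chosen small enough.
\end{proof}

We now pass to the limit. Sample $(\xi,\pi)$ from $P_n$, and an independent uniform index $J\in\{0,\dots,n\}$. Move $\pi(J)$ to $o$ by an automorphism, chosen according to Haar measure on the corresponding coset of the stabilizer of $o$. Reindex the path so that it is at $o$ at time $0$, and let it be constant beyond its ends. This gives a law $Q_n$ on a compact space of pairs $(\xi,\gamma)$, with $\xi\in[a,M]^E$. Let $Q$ be a subsequential weak limit.

Under $Q$, $\gamma$ is a bi-infinite simple path with $\gamma(0)=o$. The law $Q$ is invariant under the stabilizer of $o$. It is also invariant under time reversal, because by mass transport, reversing $\pi$ does not change the $P_n$-probability of an invariant event. Finally, since $J$ is uniform, for every $L$ the sequence
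\[
\big(|\gamma([i,i+L])|_\xi,\ d(\gamma(i),\gamma(i+L))\big)_{i\in\Z}
\]
is stationary.

A \emph{grid} is a partition of $[a,M]$ into finitely many intervals, called cells, whose dividing points are not atoms of the $Q$-law of any $\xi(e)$. Arbitrarily fine grids exist. Given a grid, let $\bar\xi(e)$ be the cell containing $\xi(e)$, and let $\bar\xi_r$ be the restriction of $\bar\xi$ to the edges of $B(o,r)$. Let $Q[\bar\xi_r]$ and $P[\bar\xi_r]$ be the probabilities of the observed value of $\bar\xi_r$ under $Q$ and under the i.i.d.\ law. Put $g_t(y)=Q(\gamma(t)=y\mid\bar\xi)$.

\begin{prop}\label{prop:Q}
Fix a grid, $s>h$ and $\delta>0$. The following hold $Q$-almost surely.
\begin{enumerate}
\item For all but finitely many pairs $i\leq0\leq j$, the path $\gamma([i,j])$ is not degenerate.
\item For all but finitely many pairs $i\leq0\leq j$,
\[
G_s(\gamma(i),\gamma(j))\leq\exp\big(-h|\gamma([i,j])|_\xi+\delta(j-i)\big).
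\]
\item If $U_r$ are given events, determined by $\bar\xi_r$, invariant under the stabilizer of $o$, and with $P(U_r)\leq e^{-\delta r}$, then only finitely many of them occur. In particular $Q[\bar\xi_r]\leq e^{o(r)}P[\bar\xi_r]$.
\item For all but finitely many $t\in\Z$, we have $g_t(\gamma(t))\leq e^{-c|t|}$.
\end{enumerate}
\end{prop}
\begin{proof}
The paths $\sigma$ violating the inequality in (2) form a rare pattern, since for them $m_k\leq\chi(s)e^{-\delta k}$. In each of (1)--(3), consider the event that a violation occurs at some scale ($j-i$ or $r$) in $[K,K']$. This event is open, up to the $Q$-null set where some $\xi(e)$ is a dividing point. So its $Q$-probability is at most the corresponding frequency. By Lemma \ref{lem:freq}, this is at most $\theta$ for large $K$ and every $K'$. Let $K'\to\infty$, and then $\theta\to0$. For the last assertion of (3), take $U_r=\{Q[\bar\xi_r]>e^{\delta r}P[\bar\xi_r]\}$ and let $\delta\to0$ along a sequence.

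For (4), by time reversal we may assume $t>0$. Fix $R$ and put
\[
H_t(\xi,o)=\{y:\ Q(\gamma(t)=y\mid\bar\xi_R)>e^{-ct}\},
\]
or $H_t(\xi,o)=\emptyset$ if $Q[\bar\xi_R]=0$. Extend this definition equivariantly to all vertices. These sets have at most $e^{ct}$ elements. As above, Lemma \ref{lem:predict} gives
\[
Q\big(\exists\,t\in[K,K']:\ \gamma(t)\in H_t(\xi,o)\ \text{ and }\ |\gamma([0,t])|_\xi>\alpha t\big)\leq2\theta ,
\]
where $K$ depends only on $\theta$. Let $R\to\infty$. By martingale convergence and Fatou's lemma, the same bound holds with $g_t(\gamma(t))>e^{-ct}$ in place of $\gamma(t)\in H_t(\xi,o)$. Now let $K'\to\infty$ and $\theta\to0$, and use (1).
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}\label{sec:proof}

The measure $Q$ may be singular with respect to the i.i.d.\ law. Our first task is to transport $\gamma$ to an i.i.d.\ environment. Fix a grid, to be specified later, and let $\bar\nu$ be the law of a cell under $\nu_M$.

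\begin{lem}\label{lem:coupling}
One can couple $(\xi,\gamma)$, of law $Q$, with an i.i.d.\ family $(\zeta(e))_{e\in E}$ of law $\bar\nu$, so that
\begin{itemize}
\item $\zeta$ and $(\xi,\gamma)$ are conditionally independent given $\bar\xi$;
\item a.s., the number of edges $e$ of $\gamma([-t,t])$ with $\zeta(e)\neq\bar\xi(e)$ is $o(t)$.
\end{itemize}
\end{lem}
\begin{proof}
Enumerate the edges as $e_1,e_2,\dots$ so that the edges of each ball $B(o,r)$ form an initial segment. Let $\mu_i$ be the conditional law of $\bar\xi(e_i)$ under $Q$, given $\bar\xi(e_1),\dots,\bar\xi(e_{i-1})$. Put
\[
f_i=\frac{\mu_i(\bar\xi(e_i))}{\bar\nu(\bar\xi(e_i))},\qquad p_i=(1-1/f_i)_+ .
\]
By Proposition \ref{prop:Q}(3), $f_i$ is a.s.\ finite. Given $(\xi,\gamma)$, and independently for each $i$, set $\zeta(e_i)=\bar\xi(e_i)$ with probability $1-p_i$. Otherwise sample $\zeta(e_i)$ from the normalized measure $(\bar\nu-\mu_i)_+$. Given the earlier values of $\bar\xi$ and $\zeta$, the law of $\zeta(e_i)$ is $\min(\mu_i,\bar\nu)+(\bar\nu-\mu_i)_+=\bar\nu$. So $\zeta$ is i.i.d., and the first property is clear.

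For every $f>0$,
\[
\sqrt f\,\exp\big((1-1/f)_+^2/16\big)\leq(1+f)/2 .
\]
This is clear for $f\leq1$. For $f=e^{2u}>1$, it follows from $1-1/f\leq\min(2u,1)$ and $\log\cosh u\geq\min(u^2/4,1/16)$. Integrating this inequality against $\bar\nu$ shows that $\prod_{i\leq l}f_i^{-1/2}e^{p_i^2/16}$ is a non-negative supermartingale under $Q$. It is therefore a.s.\ bounded, and Proposition \ref{prop:Q}(3) gives
\[
\sum_{e_i\subset B(o,r)}p_i^2\leq8\log\frac{Q[\bar\xi_r]}{P[\bar\xi_r]}+O(1)\leq o(r).
\]
By Cauchy--Schwarz, the sum of the $p_i$ over the $2t$ distinct edges of $\gamma([-t,t])$ is $o(t)$. The second property follows from Hoeffding's inequality and Borel--Cantelli, conditionally on $(\xi,\gamma)$.
\end{proof}

Write $D=(\xi,\gamma,\zeta)$. Given $D$, we sample the lengths $\omega(e)$ independently. With probability $1-p$ we use $\nu$ conditioned on the cell $\zeta(e)$, and with probability $p$ we use $(\nu-(1-p)\nu_M)/p$. Let $\bP$ be the joint law. Then $\omega$ has law $P$, and it is conditionally independent of $D$ given $\zeta$. By \eqref{eq:split}, for every $u$,
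\begin{equation}\label{eq:cost}
\bP(\omega(e)\leq u\mid D)\geq(1-p)\,\nu\big([a,u]\mid\zeta(e)\big)+\tfrac p2\,\nu([a,u]).
\end{equation}

The next lemma allows us to impose conditions along the path, at a small cost per step.

\begin{lem}\label{lem:second}
Fix $L\geq1$. Suppose that for each $j\in\Z$ we are given, as measurable functions of $D$, a simple path $\beta_j$ from $\gamma(jL)$ to $\gamma((j+1)L)$ with at most $L$ edges, and thresholds $u_j(e)$ for $e\in\beta_j$. Put
\[
A_j=\{\omega(e)\leq u_j(e)\text{ for all }e\in\beta_j\},\qquad c_j=-\log\bP(A_j\mid D).
\]
Assume that a.s.\ $\limsup_m\frac1m\sum_{|j|\leq m}c_j\leq cL/2$. Let $\cG$ be an event of positive probability determined by $D$. Let $\cH_n$ be Borel sets of environments such that $\omega\in\cH_n$ on $\cG\cap\bigcap_{|j|\leq n}A_j$. Then $\inf_nP(\cH_n)>0$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:Q}(4), after shrinking $\cG$ we may assume that on $\cG$, for some constant $C$ and all $m,t$,
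\[
\sum_{|j|\leq m}c_j\leq C+\tfrac34cLm,\qquad g_t(\gamma(t))\leq Ce^{-c|t|}.
\]
Since $\zeta$ and $\gamma$ are conditionally independent given $\bar\xi$, it follows that
\begin{equation}\label{eq:spread}
\bP(\cG,\ \gamma(t)=y\mid\zeta)\leq Ce^{-c|t|}\qquad\text{for all }t,y .
\end{equation}
Let $A=\bigcap_{|j|\leq n}A_j$ and
\[
Y=\bE\Big[\frac{1_{\cG}1_A}{\bP(A\mid D)}\ \Big|\ \zeta,\omega\Big].
\]
Then $\bE Y=\bP(\cG)$, and $Y=0$ a.s.\ outside $\cH_n$. By Cauchy--Schwarz, it suffices to bound $\bE Y^2$ independently of $n$.

Take two copies $D,D'$ which are conditionally independent given $\zeta$, and independent of $\omega$ given $\zeta$. Then
\[
\bE Y^2=\bE\Big[1_{\cG}1_{\cG'}\frac{\bP(A\cap A'\mid D,D')}{\bP(A\mid D)\,\bP(A'\mid D')}\Big].
\]
Both $A$ and $A'$ are product events. So the ratio is $1$ if the two families $(\beta_j)_{|j|\leq n}$ and $(\beta'_j)_{|j|\leq n}$ have no common edge. Otherwise, let $m$ be the largest $|j|\leq n$ such that $\beta_j$ or $\beta_j'$ contains a common edge. Only common edges contribute to the ratio, which is therefore at most $\exp\sum_{|j|\leq m}c_j$. Moreover, one of the points $\gamma(\pm mL)$ is within distance $2L$ of some $\gamma'(jL)$ with $|j|\leq m$, or the same holds with the two copies exchanged. By \eqref{eq:spread}, the probability that this happens on $\cG\cap\cG'$ is at most $4(2m+1)q^{2L+1}Ce^{-cLm}$. Hence
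\[
\bE Y^2\leq1+4Ce^Cq^{2L+1}\sum_{m\geq0}(2m+1)e^{-cLm/4}<\infty.\qedhere
\]
\end{proof}

\medskip
\noindent{\bf End of the proof of Theorem \ref{thm:Main}.}
For $L\geq1$, consider the stationary sequence
\[
\Delta_j^L=|\gamma([jL,(j+1)L])|_\xi-a\,d\big(\gamma(jL),\gamma((j+1)L)\big)\geq0 .
\]
It measures by how much the $j$-th block of $\gamma$ could be shortened. We distinguish two cases.

\medskip
\noindent\emph{Case 1: $Q(\Delta_0^L>2\eta)>0$ for some $L$ and some $\eta>0$.}
By Birkhoff's theorem, the set of $j$ with $\Delta^L_j>2\eta$ a.s.\ has a density, which is the same in both directions. There is $\theta>0$ such that this density exceeds $\theta$ on an event $\cG_0$ of positive probability. Choose an integer $N$ with
\[
\frac1N\log\frac{2}{p\,\nu([a,a+\eta/L])}\leq\frac c8 .
\]
Select every $N$-th element of this set, counting from $0$ in each direction. Put $\eps_0=\theta\eta/(NL)$, and use a grid whose cells have diameter at most $\eps_0/4$.

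If $j$ is selected, let $\beta_j$ be a geodesic of $(X,d)$ from $\gamma(jL)$ to $\gamma((j+1)L)$, with all thresholds equal to $a+\eta/L$. If not, let $\beta_j=\gamma([jL,(j+1)L])$ and $u_j(e)=\sup\zeta(e)$. By \eqref{eq:cost}, we have $c_j\leq NcL/8$ for selected $j$, and $c_j\leq cL/8$ for the others. The selected indices have density at most $1/N$, so the hypothesis of Lemma \ref{lem:second} holds.

On a selected block, the sum of the thresholds is at most $|\gamma([jL,(j+1)L])|_\xi-\eta$. On the other blocks, $u_j(e)\leq\xi(e)+\eps_0/4$ if $\zeta(e)=\bar\xi(e)$, and $u_j(e)\leq M$ in any case. Let $i'<0<j'$, and write $k=(j'-i')L$ and $T=|\gamma([i'L,j'L])|_\xi\leq Mk$. By Lemma \ref{lem:coupling}, a.s.\ on $\cG_0$ and for all large $k$,
\begin{equation}\label{eq:gain}
\sum_{i'\leq j<j'}\ \sum_{e\in\beta_j}u_j(e)\leq T-\eps_0k+\eps_0k/4+o(k)\leq T-\eps_0k/2 .
\end{equation}
Put $\delta=h\eps_0/(8(M+1))$ and $s=h+\delta$. Choose $\cG\subset\cG_0$ of positive probability on which \eqref{eq:gain}, and assertions (1) and (2) of Proposition \ref{prop:Q}, hold beyond a deterministic scale.

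Let $w$ be the concatenation of the $\beta_j$, with $w(0)=o$. We claim that on $\cG\cap\bigcap_{|j|\leq n}A_j$, the path $w([-n,n])$ is $(\eps,K)$-fast for all large $n$, where $\eps=\min(h\eps_0/4,\kappa/2)$ and $K$ is a large constant.

First, Proposition \ref{prop:Q}(1) gives $d(o,w(\pm n))\geq\kappa n-L\geq\eps n$. Next, let $-n\leq i\leq-K$ and $K\leq j\leq n$. Let $\beta_{i'},\dots,\beta_{j'-1}$ be the blocks containing the edges of $w([i,j])$, and define $k$ and $T$ as above. Then $k\geq j-i$, and $w(i)$ and $w(j)$ are within distance $L$ of $\gamma(i'L)$ and $\gamma(j'L)$ respectively. Since $\nu$ stochastically dominates $\nu_M$, we have $\tau(x,y;t)\leq e^{st}G_s(x,y)$. By \eqref{eq:gain} and Proposition \ref{prop:Q}(2),
\begin{align*}
\tau\big(w(i),w(j);|w([i,j])|_\omega\big)&\leq e^{s(T-\eps_0k/2)}\,e^{2sLM}\,G_s\big(\gamma(i'L),\gamma(j'L)\big)\\
&\leq\exp\big(2sLM+\delta Mk+\delta k-h\eps_0k/2\big)\\
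&=\exp\big(2sLM-3h\eps_0k/8\big).
\end{align*}
For $K$ large this is at most $e^{-\eps(j-i)}$, which proves the claim. By Lemma \ref{lem:second}, a fast path exists with probability bounded away from $0$. We conclude by Lemma \ref{lem:fast}.

\medskip
\noindent\emph{Case 2: $\Delta_0^L=0$ a.s.\ for every $L$.}
Taking $L=1$, we see that $\xi=a$ on all edges of $\gamma$. So $a>0$ by Proposition \ref{prop:Q}(1). The other values of $L$ then show that $\gamma$ is a geodesic of $(X,d)$.

We must have $\nu(\{a\})>0$. Otherwise, there would be a grid whose first cell $I$ satisfies $q\,\nu_M(I)\leq1/2$. The event that some simple path with $r$ edges from $o$ has all its lengths in $I$ would have $P$-probability at most $2^{-r}$ and $Q$-probability $1$. This contradicts Proposition \ref{prop:Q}(3).

Choose a grid whose first cell $I$ satisfies $\nu(\{a\}\mid I)\geq e^{-c/8}$. Take $L=1$, and let $\beta_j=\gamma([j,j+1])$, with threshold $a$. By \eqref{eq:cost}, $c_j\leq c/4$ when $\zeta=\bar\xi$ on this edge, and $c_j\leq\log(2/(p\nu(\{a\})))$ in any case. By Lemma \ref{lem:coupling}, the hypothesis of Lemma \ref{lem:second} holds. So with probability bounded away from $0$, there is a geodesic of $(X,d)$ with $2n$ edges, centered at $o$, all of whose edges have $\omega$-length $a$. Such a path is an $\omega$-geodesic, and Lemma \ref{lem:compact} applies.

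Together with Lemma \ref{lem:super}, this proves Theorem \ref{thm:Main}.\qed

\section{Proofs of Theorems \ref{thm:Morse} and \ref{thm:Sharp}}

In this section $X$ is no longer transitive, and the constants of the previous sections are not used. As in \cite{BT}, we rely on the following property of a Morse geodesic $\gamma_0$ \cite[Proposition 3.24]{DMS} (see also \cite{ADT}). For every $C$ there is $D$ such that every path from $\gamma_0(i)$ to $\gamma_0(j)$ with at most $C(j-i)$ edges meets the $D$-neighborhood of the middle third of $\gamma_0([i,j])$.

\begin{proof}[Proof of Theorem \ref{thm:Morse}]
Let $o=\gamma_0(0)$. Say that two edges are \emph{linked} if they lie on a common cycle of length at most $\ell$. Each edge is linked to at most $q'$ edges, where $q'$ depends only on $q$ and $\ell$. Call $e$ \emph{heavy} if $\omega(e)>M$. A \emph{cluster} is a connected component of the set of heavy edges for the linking relation. For a path $\pi$, let $F(\pi)$ be the union of the clusters containing an edge of $\pi$. For suitable constants $M$ and $C_1$, a.s.\ for all large $k$:
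\begin{enumerate}
\item[(a)] every path $\pi$ starting in $B(o,2k)$ with $|\pi|\leq2k$ satisfies $|F(\pi)|\leq k$;
\item[(b)] every simple path starting in $B(o,2k)$ with $\omega$-length at most $M(2+q')k$ has at most $C_1k$ edges.
\end{enumerate}
Indeed, join two edges when they are linked or share a vertex. If (a) fails, some connected set of at most $3k$ edges meets $B(o,2k)$ and contains $k$ heavy edges. This has probability at most $(C\nu((M,\infty)))^k$, with $C=C(q,\ell)$, and this is summable for large $M$. By the same count, we may assume that the cluster of a given edge has at least $t$ edges with probability at most $2^{-t}$. For (b), choose $s$ with $\rho=(q-1)\E e^{-s\omega(e)}<1$. Then (b) fails with probability at most $q^{2k+2}e^{sM(2+q')k}\rho^{C_1k}$, which is summable for a large integer $C_1$. Note that (b) implies that $\omega$-geodesics exist.

Let $D$ be given by the Morse property for the constant $C_1+1$. Let $V_i$ consist of the ball $B(\gamma_0(i),D)$ and the vertices of the clusters meeting this ball. Almost surely these clusters are finite, and have $O(\log|i|)$ edges as $|i|\to\infty$. Following short cycles, we can join any vertex of $V_i$ to $\gamma_0(i)$ by a path with $O(\log(2+|i|))$ edges, all of whose heavy edges belong to these clusters.

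Suppose that an $\omega$-geodesic from $\gamma_0(-m)$ to $\gamma_0(n)$ avoids $B(o,R)$. Let $u\in V_i$ be its last vertex in $\bigcup_{i\leq0}V_i$, and let $v\in V_j$ be its first vertex from $u$ on in $\bigcup_{j\geq0}V_j$, where $i\leq0\leq j$. Let $\gamma$ be the part between $u$ and $v$. If $R$ is large, depending on $\omega$ but not on $m$ and $n$, then $k=j-i$ is large. The connecting paths from $u$ to $\gamma_0(i)$ and from $\gamma_0(j)$ to $v$ then have at most $k/10$ edges each. Together with $\gamma_0([i,j])$ they form a path $\pi$ from $u$ to $v$ to which (a) applies. The path $\gamma$ has at least two edges, and none of its interior vertices lies in any of the sets $V_l$. So $\gamma$ contains no edge of $F(\pi)$.

Write $\pi+\gamma$ as a sum mod $2$ of cycles of length at most $\ell$, and add to $\pi$ those which contain an edge of $F(\pi)$. The resulting set of edges has odd degree exactly at $u$ and $v$, so it contains a path between them. It is also the sum of $\gamma$ and the remaining cycles, so it avoids $F(\pi)$. Each of its edges lies on $\pi$ or is linked to an edge of $F(\pi)$. Hence it has at most $(2+q')k$ edges, and none of them is heavy, since a heavy one would belong to $F(\pi)$. It follows that $|\gamma|_\omega\leq M(2+q')k$, and (b) gives $|\gamma|\leq C_1k$.

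Extending $\gamma$ by the two connecting paths, we obtain a path from $\gamma_0(i)$ to $\gamma_0(j)$ with at most $(C_1+1)k$ edges. The interior of $\gamma$ avoids the $D$-neighborhood of $\gamma_0$, and the connecting paths are too short to come within $D$ of the middle third of $\gamma_0([i,j])$. This contradicts the Morse property. So for some $R$, all the geodesics in question meet $B(o,R)$. A diagonal extraction gives a bi-infinite geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sharp}]
Let $\omega_0,\omega_1,\dots$ be independent of law $\nu$. Put $S_m=\omega_1+\dots+\omega_m$ and $u(m)=P(\omega_0>S_m)$. We first recall why $\sum_mu(m)=\infty$ (see \cite{Er}). For $x>0$, let $\mu(x)=\E\min(\omega_0,x)$. Wald's identity for the variables $\min(\omega_i,x)$, stopped when $S_m$ first reaches $x$, gives $\sum_{m\geq0}P(S_m<x)\geq x/\mu(x)$. Hence
\[
\sum_{m\geq0}u(m)\geq\E\big[\omega_0/\mu(\omega_0);\ \omega_0>0\big].
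\]
Since $\mu(x)$ and $x/\mu(x)$ are non-decreasing, $\min(\omega_0,x)/\mu(x)\leq\omega_0/\mu(\omega_0)$ when $\omega_0>0$. The left side has mean $1$, and tends to $0$ as $x\to\infty$ because $\nu$ has infinite mean. By dominated convergence, the right side is not integrable.

As $u$ is non-increasing, $\sum_ku(Ck)=\infty$ for every integer $C\geq1$. So there are integers $L_k\geq2k$ with $L_k/k\to\infty$ and $\sum_ku(L_k)=\infty$. Let $X$ be the line $\Z$ together with, for each $k\geq1$, an arc of $L_k$ new edges joining $-k$ to $k$.

The line is a geodesic. An excursion of a $(C,K)$-quasi-geodesic away from the line either returns to its starting point, and then has at most $K$ edges, or crosses an arc with $L_k\leq2Ck+K$. There are finitely many such arcs, so the line is Morse.

The edges $e_k=\{k-1,k\}$ and $\{-k,-k+1\}$ separate a finite part of $X$ from infinity, and these finite parts exhaust $X$. So for all large $k$, a given bi-infinite simple path has a subpath from $-k$ to $k$ which contains $e_k$. This subpath is not an $\omega$-geodesic if $\omega(e_k)$ exceeds the $\omega$-length of the $k$-th arc. These events are independent and have probabilities $u(L_k)$. By Borel--Cantelli, a.s.\ infinitely many of them occur.
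\end{proof}

\section{Remarks and questions}

\begin{itemize}
\item (Cayley graphs without bi-infinite geodesics) Benjamini and Tessera \cite{BT} raised the problem of finding such a graph, say for lengths in $[1,2]$. By Theorem \ref{thm:Main}, every example has subexponential growth. Our method says nothing about intermediate growth or about $\Z^d$, since it rests on the inequality $h>0$.

\item (The critical atom) The only laws left out of Theorem \ref{thm:Main} are those with $\nu(\{0\})=p_c$. For them the zero cluster has infinite expected size, so that $\chi(s)=\infty$ for all $s$. We do not know whether the conclusion holds in this case.

\item (Unimodularity) The mass transport principle was used in Lemma \ref{lem:freq}(2) and to reverse time. Does Theorem \ref{thm:Main} hold for all vertex-transitive graphs of exponential growth?

\item (Prescribed endpoints) In Theorem \ref{thm:Morse}, as in \cite{BT}, the geodesics between points of a deterministic line pass through a finite set. In Theorem \ref{thm:Main} the line is chosen by the environment, and we make no claim about prescribed endpoints. We expect the analogous statement to fail along a fixed line in the product of a tree with $\Z$.
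\end{itemize}

\end{document}
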